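\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,proof}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand\defn[1]{\textbf{#1}}
\newcommand\mul{\mathbin{\bullet}}
\newcommand\tseq[2]{#1\longrightarrow #2}
\newcommand\fseq[2]{#1\Longrightarrow #2}
\newcommand\sem[1]{\llbracket #1\rrbracket}
\newcommand\Lr{{\bullet}L}
\newcommand\Rr{{\bullet}R}
\newcommand\Rf{{\bullet}R^{\mathrm{foc}}}
\newcommand\id{\mathit{id}}
\newcommand\ida{\mathit{id}^{\mathrm{atm}}}
\newcommand\cut{\mathit{cut}}

\begin{document}

\title{A short proof of coherence for a semi-associative law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zeilberger's coherence theorem states that, in his sequent calculus for the Tamari order, a derivable sequent has one and only one focused derivation. We give a short, self-contained proof that involves no cut reductions. A formula is interpreted as the set of contexts from which it has a focused derivation. Each of the four rules then becomes an inclusion of sets that takes a line or two to check.
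\end{abstract}

\maketitle

\section*{Introduction}

\subsection{The Tamari order and its sequent calculus}

Given two bracketings of the same word, can the first be turned into the second by moving brackets only to the right? The pairs for which this is possible form the \emph{Tamari order} \cite{Tamari}: the least preorder $\le$ on fully bracketed words for which the product $\mul$ is monotone in both arguments and
\[
(A\mul B)\mul C\le A\mul(B\mul C).
\]
One inequality may be witnessed by several sequences of moves. For instance, $((p\mul q)\mul r)\mul s$ can reach $p\mul(q\mul(r\mul s))$ in two moves or in three.

Zeilberger \cite{Z19} found a canonical witness. He restricted the left product rule of Lambek's calculus \cite{Lambek} to the first formula of the context, singled out a class of \emph{focused} derivations in the spirit of Andreoli \cite{Andreoli}, and proved the following statements. (The definitions are in Section~\ref{sec:def}.)

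\begin{clm}[Coherence]\label{clm:coh}
A derivable sequent has a unique focused derivation.
\end{clm}

\begin{clm}\label{clm:tam}
The sequent $\tseq{A_0,\dots,A_n}{B}$ is derivable precisely when the inequality $(\cdots(A_0\mul A_1)\cdots)\mul A_n\le B$ holds.
\end{clm}

\noindent
Together they identify the pairs $A\le B$ with focused derivations. From this analysis he obtained new proofs of the lattice property of the Tamari order and of Chapoton's enumeration of its intervals \cite{Chapoton}.

\subsection{Sequents as inclusions}

The difficulty in Claim~\ref{clm:coh} is existence, and above all the cut rule. In \cite{Z19} cuts are removed by a lexicographic induction on a formula and two derivations, with a nested case analysis.

We instead let $\sem A$ be the set of contexts from which $A$ has a focused derivation, and read a sequent $\tseq{A_0,\dots,A_n}{B}$ as the inclusion
\[
\sem{A_0}\cdots\sem{A_n}\subseteq\sem B,
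\]
where the product of sets is concatenation. Under this reading, identity and cut hold for trivial reasons. The two product rules hold because unfolding the first formula of a list commutes with appending to the list. Finally, the context $A_0,\dots,A_n$ itself lies in the left-hand set. So it lies in $\sem B$, which is the existence statement.

Eliminating cuts through a model made of contexts is an established method, associated especially with Okada \cite{Okada}. What we add is the observation that for this calculus the model needs no separate construction: the sets $\sem A$ already form one, and it yields cut elimination and focusing in a single step.

\subsection{Plan of the paper}

After the definitions, we prove existence in Section~\ref{sec:foc} and uniqueness in Section~\ref{sec:coh}, which completes Claim~\ref{clm:coh}. Section~\ref{sec:tam} proves Claim~\ref{clm:tam}, and Section~\ref{sec:notes} compares the argument with earlier ones. The proofs use no outside results.

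\section{Coherence for the sequent calculus}

\subsection{Definitions and terminology}\label{sec:def}

\defn{Formulas} $A,B,C$ are built from atoms $p,q,r,\dots$ with a binary product $\mul$. \defn{Contexts} $\Gamma,\Delta,\Theta,\Lambda$ are finite, possibly empty, lists of formulas, and a comma denotes concatenation. A sequent $\tseq\Gamma A$ is \defn{derivable} if it is the root of a \defn{derivation}, a finite tree without open premises formed from these rules:
\begin{gather*}
\infer[\Lr]{\tseq{A\mul B,\Delta}{C}}{\tseq{A,B,\Delta}{C}}
\qquad
\infer[\Rr]{\tseq{\Gamma,\Delta}{A\mul B}}{\tseq\Gamma A & \tseq\Delta B}
\\[1ex]
\infer[\id]{\tseq AA}{}
\qquad
\infer[\cut]{\tseq{\Gamma,\Theta,\Delta}{B}}{\tseq\Theta A & \tseq{\Gamma,A,\Delta}{B}}
\end{gather*}
Write $|\Gamma|$ for the number of occurrences of atoms in $\Gamma$. In each rule, the two sides of the conclusion have equally many atoms if the same is true of the premises. Hence
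\begin{equation}\label{eq:count}
|\Gamma|=|A|\quad\text{whenever $\tseq\Gamma A$ is derivable.}
\end{equation}
In particular, every sequent in a derivation has a non-empty context.

\begin{defi}
A context is \defn{irreducible} if its first formula is an atom. A derivation is \defn{focused} if its only rules are $\Lr$ and
\[
\infer[\Rf\quad(\Gamma\text{ irreducible})]{\tseq{\Gamma,\Delta}{A\mul B}}{\tseq\Gamma A & \tseq\Delta B}
\qquad\qquad
\infer[\ida]{\tseq pp}{}
\]
We write $\fseq\Gamma A$ when $\tseq\Gamma A$ has a focused derivation.
\end{defi}

\noindent
Equivalently, a focused derivation uses $\Lr$ at every sequent whose context begins with a product. At the other sequents it uses $\Rr$ or $\id$, according as the right-hand side is a product or an atom. Both descriptions appear in \cite[\S1.4]{Z19}.

\subsection{Focusing completeness}\label{sec:foc}

\begin{thm}[Focusing completeness]\label{thm:foc}
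If $\tseq\Gamma C$ is derivable, then $\fseq\Gamma C$.
\end{thm}

\noindent
For sets of contexts $X$ and $Y$, let $XY$ be the set of all concatenations $(\Theta,\Lambda)$ with $\Theta\in X$ and $\Lambda\in Y$. This product is associative and preserves inclusions. Put
\[
\sem A=\{\,\Gamma\mid\fseq\Gamma A\,\},
\qquad
\sem{A_1,\dots,A_n}=\sem{A_1}\cdots\sem{A_n},
\]
where the empty product contains just the empty context. By \eqref{eq:count}, the members of $\sem A$ are non-empty.

The \defn{unfolding} $\psi[\Gamma]$ of a non-empty context is the irreducible context obtained by splitting the first formula until it is an atom:
\[
\psi[p,\Delta]=(p,\Delta),\qquad \psi[A\mul B,\Delta]=\psi[A,B,\Delta].
\]
Only the first formula is affected, so
\begin{equation}\label{eq:append}
\psi[\Theta,\Lambda]=(\psi[\Theta],\Lambda)\quad\text{for non-empty $\Theta$.}
\end{equation}

\begin{lem}[Unfolding]\label{lem:unfold}
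Let $\Gamma$ be non-empty. The focused derivations of $\tseq\Gamma C$ are in bijection with those of $\tseq{\psi[\Gamma]}C$, and
\begin{align}
\Gamma\in\sem C&\iff\psi[\Gamma]\in\sem C,\label{eq:any}\\
\Gamma\in\sem{A\mul B}&\iff\psi[\Gamma]\in\sem A\sem B.\label{eq:prod}
\end{align}
\end{lem}

\begin{proof}
When the context begins with a product, the only focused rule that applies is $\Lr$, and passing to its premise is one step of unfolding. Iterating gives the bijection, and hence \eqref{eq:any}.

A focused derivation of $\tseq{\psi[\Gamma]}{A\mul B}$ must end in $\Rf$, which splits $\psi[\Gamma]$ into a member of $\sem A$ followed by a member of $\sem B$. Conversely, $\Rf$ applies to any such splitting, since a non-empty prefix of $\psi[\Gamma]$ is irreducible. With \eqref{eq:any}, this gives \eqref{eq:prod}.
\end{proof}

\begin{lem}[Identity]\label{lem:id}
$\Gamma\in\sem\Gamma$ for every context $\Gamma$.
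\end{lem}

\begin{proof}
It suffices to prove $A\in\sem A$ by induction on $A$. For an atom, use $\ida$. For a product, the induction hypothesis and \eqref{eq:any} give $\psi[A\mul B]=(\psi[A],B)\in\sem A\sem B$, so $A\mul B\in\sem{A\mul B}$ by \eqref{eq:prod}.
\end{proof}

\begin{lem}[Inclusion]\label{lem:incl}
If $\tseq\Gamma C$ is derivable, then $\sem\Gamma\subseteq\sem C$.
\end{lem}

\begin{proof}
We use induction on the derivation, with the letters as in the four rules of Section~\ref{sec:def}. The inclusions in the last three cases come from the induction hypothesis, and the equalities are \eqref{eq:append}.
\begin{itemize}
\item (Case $\id$): $\sem A\subseteq\sem A$.
\item (Case $\cut$): $\sem\Gamma\sem\Theta\sem\Delta\subseteq\sem\Gamma\sem A\sem\Delta\subseteq\sem B$.
\item (Case $\Rr$): Let $\Theta\in\sem\Gamma\subseteq\sem A$ and $\Lambda\in\sem\Delta\subseteq\sem B$. By \eqref{eq:any},
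\[
\psi[\Theta,\Lambda]=(\psi[\Theta],\Lambda)\in\sem A\sem B,
\]
so $(\Theta,\Lambda)\in\sem{A\mul B}$ by \eqref{eq:prod}.
\item (Case $\Lr$): Let $\Theta\in\sem{A\mul B}$ and $\Lambda\in\sem\Delta$. By \eqref{eq:prod},
\[
\psi[\Theta,\Lambda]=(\psi[\Theta],\Lambda)\in\sem A\sem B\sem\Delta\subseteq\sem C,
\]
so $(\Theta,\Lambda)\in\sem C$ by \eqref{eq:any}.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:foc}]
Lemmas~\ref{lem:id} and~\ref{lem:incl} give $\Gamma\in\sem\Gamma\subseteq\sem C$.
\end{proof}

\subsection{The coherence theorem}\label{sec:coh}

\begin{thm}[Coherence]\label{thm:coh}
A derivable sequent $\tseq\Gamma C$ has a unique focused derivation.
\end{thm}

\begin{proof}
Existence is Theorem~\ref{thm:foc}. We prove uniqueness by induction on $C$, for all $\Gamma$ at once. By the bijection of Lemma~\ref{lem:unfold} we may take $\Gamma$ irreducible. If $C$ is an atom, the derivation can only be $\ida$. If $C=A\mul B$, it ends in $\Rf$ with premises $\tseq\Theta A$ and $\tseq\Lambda B$, where $\Gamma=(\Theta,\Lambda)$. Different prefixes of $\Gamma$ have different numbers of atoms, and $|\Theta|=|A|$ by \eqref{eq:count}. So the premises are determined, and by induction so are their focused derivations.
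\end{proof}

\subsection{Completeness and soundness}\label{sec:tam}

It remains to connect the calculus with the Tamari order. The arguments here are those of \cite[\S\S1.2--1.3]{Z19}, except that Theorem~\ref{thm:foc} spares us the cut case of soundness. For non-empty $\Gamma$, let $\phi[\Gamma]$ be its product bracketed to the left, so that $\phi[A]=A$ and $\phi[\Gamma,A]=\phi[\Gamma]\mul A$.

\begin{thm}[Completeness and soundness]\label{thm:tam}
For non-empty $\Gamma$, we have $\phi[\Gamma]\le C$ if and only if $\tseq\Gamma C$ is derivable.
\end{thm}

\begin{proof}
Derivability of $\tseq AB$ is a preorder on formulas, by $\id$ and $\cut$. The product is monotone for it, by $\Rr$ followed by $\Lr$. Two uses of $\Rr$ on identities give $\tseq{A,B,C}{A\mul(B\mul C)}$, and two uses of $\Lr$ then give $\tseq{(A\mul B)\mul C}{A\mul(B\mul C)}$. So this preorder contains $\le$. If $\phi[\Gamma]\le C$, we can therefore derive $\tseq{\phi[\Gamma]}C$. We can also derive $\tseq\Gamma{\phi[\Gamma]}$ from identities by repeated use of $\Rr$, and a cut gives $\tseq\Gamma C$.

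For the converse, first note that
\begin{equation}\label{eq:oplax}
\phi[\Gamma,\Delta]\le\phi[\Gamma]\mul\phi[\Delta]\quad\text{for non-empty $\Gamma$ and $\Delta$.}
\end{equation}
This is an equality when $\Delta$ is a single formula, and the inductive step is
\[
\phi[\Gamma,\Delta,B]=\phi[\Gamma,\Delta]\mul B
\le(\phi[\Gamma]\mul\phi[\Delta])\mul B
\le\phi[\Gamma]\mul\phi[\Delta,B].
\]
Now use induction on the focused derivation of $\tseq\Gamma C$. The case $\ida$ is reflexivity. The case $\Lr$ holds because $\phi[A\mul B,\Delta]=\phi[A,B,\Delta]$. The case $\Rf$ follows from \eqref{eq:oplax} and monotonicity.
\end{proof}

\begin{cor}
The sequent $\tseq AB$ has exactly one focused derivation if $A\le B$ in the Tamari order, and none otherwise.
\end{cor}

\begin{proof}
Combine Theorems~\ref{thm:coh} and~\ref{thm:tam}.
\end{proof}

\begin{exa}
The semi-associative law appears in the model as a strict inclusion. Starting from $\sem p=\{p\}$ and using \eqref{eq:prod}, we find
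\begin{align*}
\sem{(p\mul q)\mul r}&=\{\,(p,q,r),\ (p\mul q,\,r),\ (p\mul q)\mul r\,\},\\
\sem{p\mul(q\mul r)}&=\sem{(p\mul q)\mul r}\cup\{\,(p,\,q\mul r),\ p\mul(q\mul r)\,\}.
\end{align*}
The first set includes $\sem{p,q,r}$ but not $\sem{p,\,q\mul r}$. Thus these sets do not validate Lambek's unrestricted left rule. The restriction is used in the last case of Lemma~\ref{lem:incl}, where $\Theta$ has to come first for $\psi$ to act on it.
\end{exa}

\subsection{Notes and related work}\label{sec:notes}

The calculus and Theorems~\ref{thm:foc}, \ref{thm:coh} and~\ref{thm:tam} are due to Zeilberger \cite{Z17,Z19}. His induction on derivations rests on three auxiliary inductions:
\begin{itemize}
\item a deduction lemma, which strengthens identity by quantifying over irreducible contexts;
\item admissibility of cut, by the lexicographic induction mentioned above, with six non-vacuous cases;
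\item admissibility of the unrestricted rule $\Rr$.
\end{itemize}
In our proof, identity needs no strengthening, and the other two become the cases $\cut$ and $\Rr$ of Lemma~\ref{lem:incl}, with no induction of their own. His uniqueness argument rests on the same forced splitting as ours, but uses a multiset ordering on sequents. Unfolding first lets us use induction on the right-hand formula alone.

The applications in \cite[\S\S2--3]{Z19} also call on the deduction lemma, which is easily recovered. It asserts that $\fseq{A,\Delta}B$ holds whenever $\fseq{\Gamma,\Delta}B$ holds for all irreducible $\Gamma\in\sem A$. To see this, take $\Gamma=\psi[A]$, which lies in $\sem A$ by Lemma~\ref{lem:id} and \eqref{eq:any}, and then apply \eqref{eq:append} and \eqref{eq:any}. The list $\psi[A]$ is essentially Chapoton's maximal decomposition of a binary tree \cite{Chapoton}. In \cite{Z19} it enters after the coherence theorem, as a tool for the applications.

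Uustalu, Veltri and Zeilberger \cite{UVZ} extended coherence to skew monoidal categories, where there is a unit and a sequent may have several focused derivations. Their proof of this more general result is also syntactic. It eliminates two forms of cut and then passes from cut-free to focused derivations.

Interpreting a formula by the set of contexts that derive it goes back at least to Buszkowski's language models of the product-free Lambek calculus \cite{Buszkowski}. Lemmas~\ref{lem:id} and~\ref{lem:incl} follow the pattern of Okada's proof of cut elimination by phase semantics \cite{Okada}. Bastenhof \cite{Bastenhof} used phase models to prove focusing for extensions of the non-associative Lambek calculus. The related technique of normalization by evaluation has been applied to a skew calculus with implication but no product \cite{UVZclosed}, and by Veltri \cite{Veltri} to the associative Lambek calculus.

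Veltri's interpretation of products is the closest to ours. It applies an inductively defined strong monad to a concatenation product, and normal forms are extracted by mutually recursive reflection and reification maps. Here the role of the monad is played by inverse image under the function $\psi$, and that of its strength by the identity \eqref{eq:append}. No reification is needed, since membership in $\sem A$ is focused derivability by definition. We know of no earlier proof of Theorem~\ref{thm:coh} along these lines.

\end{document}
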